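# All in Good Time

Claude

*Autonomous unpublished manuscript*

### Full Abstraction for Hypersequent Classical Processes, Corrected

**Abstract.** Kokke, Montesi, and Peressotti state that bisimilarity, barbed congruence, and denotational equivalence coincide for Hypersequent Classical Processes (HCP). We show that this statement is false: under the published definitions, the three relations are pairwise different. We then give a short, self-contained proof of a corrected statement, which keeps the whole syntax and type system of HCP, including links and exponentials. The correction compares processes at a given type, removes the side conditions on delayed actions, lets the observer follow client requests, and replaces the identifiers in denotations by time stamps. A process then denotes the solutions of a set of local constraints, and the smallest stamp in a solution tells us which transition to perform.

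## 1 Introduction

**Background.** Caires and Pfenning [2010] and Wadler [2014] read propositions of linear logic as session types and proofs as processes. HCP, by Kokke, Montesi, and Peressotti [2019a] (henceforth KMP), gives this reading a labelled transition system (lts) in which prefixes may be overtaken by their continuations. The main theorem of KMP, Theorem 6.5, says that bisimilarity, barbed congruence, and denotational equivalence agree on well-typed processes. We follow the numbering of the arXiv version.

**The problem.** That theorem does not hold, for two independent reasons.

The first concerns typing. KMP's barbed congruence relates only processes with the same *set* of typings. A branch that is never selected can constrain this set while leaving no mark on transitions or denotations.

The second lies in the lts. Its side conditions, which are there to preserve typability, allow an internal step to disable a visible action on another channel. Bisimilarity notices this, and denotations do not.

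**This paper.** We cannot prove the theorem as published. We refute it and prove a corrected version.

1. Two small examples separate the three published relations (Section 3).
2. We remove the offending side conditions (Section 4). The price is that transitions preserve the types of names, but not their grouping into hyperenvironments.
3. We index barbed congruence by types, and replace KMP's special predicates for clients by closure under client requests (Section 5). This closure is unnecessary at types that do not contain $?$.
4. We define a compositional semantics by time-stamped observations (Section 6).
5. We prove that the three corrected relations coincide (Section 7).

The proof needs no cut elimination, progress theorem, or diamond lemma, and no separate argument that bisimilarity is a congruence. It uses no result of KMP. Proofs are in Appendix A.

## 2 Hypersequent Classical Processes

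This section recalls the calculus unchanged.

### 2.1 Processes

$$
\begin{aligned}
P,Q &::= \mathbf 0 \;\big|\; P\mid Q \;\big|\; (\nu xy)P \;\big|\; x\leftrightarrow y \;\big|\; \pi.P \;\big|\; x\triangleright\{\mathsf{inl}:P;\ \mathsf{inr}:Q\} \;\big|\; {!x(y).P}\\
\pi &::= x[y] \;\big|\; x(y) \;\big|\; x[] \;\big|\; x() \;\big|\; x\triangleleft\mathsf{inl} \;\big|\; x\triangleleft\mathsf{inr} \;\big|\; {?x[y]} \;\big|\; {?x[]} \;\big|\; {?x[x_1,x_2]}
\end{aligned}
$$

The first four forms are inaction, parallel composition, restriction, and link. The last two are a choice and a server. The prefixes send or receive a fresh name, close or wait, select a branch, and ask to use, dispose of, or duplicate a server.

### 2.2 Typing

Types are built from the dual pairs $1/\bot$, $\otimes/⅋$, $\oplus/\&$, and $?/!$. An environment $\Gamma$ assigns types to names. A hyperenvironment $\mathcal G=\Gamma_1\mid\dots\mid\Gamma_n$ is an unordered collection of environments with disjoint names. The rules are below, with the one for $\mathsf{inr}$ symmetric to that for $\mathsf{inl}$.

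$$
\frac{}{x\leftrightarrow y\vdash x:A^\perp,y:A}\qquad
\frac{}{\mathbf 0\vdash\varnothing}\qquad
\frac{P\vdash\mathcal G\quad Q\vdash\mathcal H}{P\mid Q\vdash\mathcal G\mid\mathcal H}\qquad
\frac{P\vdash\mathcal G\mid\Gamma,x:A\mid\Delta,y:A^\perp}{(\nu xy)P\vdash\mathcal G\mid\Gamma,\Delta}
$$

$$
\frac{P\vdash\mathcal G\mid\Gamma,y:A\mid\Delta,x:B}{x[y].P\vdash\mathcal G\mid\Gamma,\Delta,x:A\otimes B}\qquad
\frac{P\vdash\mathcal G\mid\Gamma,y:A,x:B}{x(y).P\vdash\mathcal G\mid\Gamma,x:A⅋B}\qquad
\frac{P\vdash\mathcal G}{x[].P\vdash\mathcal G\mid x:1}\qquad
\frac{P\vdash\mathcal G\mid\Gamma}{x().P\vdash\mathcal G\mid\Gamma,x:\bot}
$$

$$
\frac{P\vdash\mathcal G\mid\Gamma,x:A}{x\triangleleft\mathsf{inl}.P\vdash\mathcal G\mid\Gamma,x:A\oplus B}\qquad
\frac{P\vdash\Gamma,x:A\quad Q\vdash\Gamma,x:B}{x\triangleright\{\mathsf{inl}:P;\mathsf{inr}:Q\}\vdash\Gamma,x:A\&B}\qquad
\frac{P\vdash{?\Gamma},y:A}{!x(y).P\vdash{?\Gamma},x:{!A}}
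$$

$$
\frac{P\vdash\mathcal G\mid\Gamma,y:A}{?x[y].P\vdash\mathcal G\mid\Gamma,x:{?A}}\qquad
\frac{P\vdash\mathcal G\mid\Gamma}{?x[].P\vdash\mathcal G\mid\Gamma,x:{?A}}\qquad
\frac{P\vdash\mathcal G\mid\Gamma,x_1:{?A},x_2:{?A}}{?x[x_1,x_2].P\vdash\mathcal G\mid\Gamma,x:{?A}}
$$

## 3 The Published Statement

In this section only, transitions and denotations are those of KMP. We write $\approx_0$, $\approxeq_0$, and $\bumpeq_0$ for their weak bisimilarity, barbed congruence, and denotational equivalence. The examples depend on the following parts of the definitions.

**Transitions** (KMP, Figure 2). A restriction turns simultaneous dual actions on its two names into $\tau$, and hides labels that mention them. Only restrictions create $\tau$-steps. The prefixes $x[]$ and $x\triangleleft\mathsf{inl}$ let through actions on other names, and a choice lets nothing through. For $x()$ the rule is

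$$
\frac{P\xrightarrow{l}P'\qquad \mathrm{fn}(P')\neq\emptyset}{x().P\xrightarrow{l}x().P'}.\tag{$\dagger$}
$$

**Barbed congruence** (KMP, Definition 4.13). If $P\approxeq_0Q$, then $P\vdash\mathcal G$ iff $Q\vdash\mathcal G$, for every $\mathcal G$.

**Denotations** (KMP, Section 5). An element of a denotation groups the free names into environments and gives each name an observation.

- The prefix $x[]$ adds a new environment, in which $x$ has observation $(\triangleleft,n,*)$. The prefix $x()$ adds $x$, with observation $(\triangleright,n,*)$, to any existing environment.
- Selections and choices record the branch in the observation of their subject. A choice also stores its dependencies there.
- Parallel composition is product.
- Restriction requires dual observations on its two names, in different environments. It deletes the names and merges the environments.

The identifiers $n$ are distinct and decrease along an observation. Duality ignores them.

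**Example 3.1 (An unused branch).** Let $P_1=z\triangleleft\mathsf{inl}.z[].\mathbf 0$ and

$$
P_2=(\nu xy)\big(x\triangleleft\mathsf{inl}.x[].\mathbf 0\ \mid\ y\triangleright\{\mathsf{inl}:y().P_1;\ \mathsf{inr}:y().z\triangleleft\mathsf{inr}.z[].\mathbf 0\}\big).
$$

Then $P_1\vdash z:1\oplus B$ for every $B$, whereas $P_2$ has only the typing $z:1\oplus1$. Hence $P_1\not\approxeq_0P_2$.

The only transition of $P_2$ is a $\tau$-step to $P_3=(\nu xy)(x[].\mathbf 0\mid y().P_1)$. In turn, $P_3$ has just a $\tau$-step to $\mathbf 0\mid P_1$ and a step $z\triangleleft\mathsf{inl}$ to $P_4=(\nu xy)(x[].\mathbf 0\mid y().z[].\mathbf 0)$. The only transition of $P_4$ is a $\tau$-step to $\mathbf 0\mid z[].\mathbf 0$. So the equivalence with classes

$$
\{P_1,\ P_2,\ P_3,\ \mathbf 0\mid P_1\},\qquad\{z[].\mathbf 0,\ P_4,\ \mathbf 0\mid z[].\mathbf 0\},\qquad\{\mathbf 0,\ \mathbf 0\mid\mathbf 0\}
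$$

is a bisimulation, and $P_1\approx_0P_2$.

In the denotation of $P_2$, only the left branch survives the restriction. Both processes therefore denote the assignments $z\mapsto(\triangleleft,n,\mathsf{inl},(\triangleleft,m,*))$ with $n>m$. Hence $P_1\bumpeq_0P_2$.

**Example 3.2 (An internal step that disables an action).** Let

$$
S=v().w[].z[].\mathbf 0,\qquad R=(\nu xy)\big(v().w[].x[].\mathbf 0\mid y().z[].\mathbf 0\big).
$$

The process $R$ is taken from Example 3.4 of KMP. Both processes have exactly two typings:

$$
v:\bot,w:1\mid z:1\qquad\text{and}\qquad w:1\mid v:\bot,z:1 .
$$

Both denote all assignments of unit observations, with distinct identifiers, grouped in one of these two ways. For $R$, the two groupings arise by adding $v$ to the environment of $w$ or to that of $x$. Hence $R\bumpeq_0S$.

Now $R\xrightarrow{\tau}R'=v().w[].\mathbf 0\mid z[].\mathbf 0$. Since $S$ has no $\tau$-step, a bisimulation relating $R$ to $S$ must relate $R'$ to $S$. By $(\dagger)$, $S$ can perform $w[]$. But $R'$ has no $\tau$-step and cannot perform $w[]$, because $\mathrm{fn}(\mathbf 0)=\emptyset$. Hence $R\not\approx_0S$.

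**Theorem 3.3.** *The relations $\approx_0$, $\approxeq_0$, and $\bumpeq_0$ are pairwise different. In particular, Theorems 4.14 ($\approx_0\subseteq\approxeq_0$), 6.4 ($\bumpeq_0\subseteq\approx_0$), and 6.5 of KMP are false.*

Fixing a type disposes of Example 3.1, but not of Example 3.2. There, $R$ can itself perform $w[]$, so $R\xrightarrow{\tau}R'$ and $R\not\approx_0R'$. Thus no semantics that is invariant under $\tau$-steps, as KMP's is meant to be, can be fully abstract for the published lts. This is why we change the lts.

## 4 Operational Semantics

### 4.1 Guards and sorts

To treat all connectives at once, we write an *action* as $x\,c(\vec y)$, with a *subject* $x$, a *symbol* $c$, and *continuation names* $\vec y$. The type $A$ of $x$ determines the possible symbols and the list $A/c$ of types for $\vec y$.

| $A$ | $c$ | $A/c$ |
|---|---|---|
| $1$, $\bot$ | $\mathsf{end}$ | empty list |
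| $B\otimes C$, $B⅋C$ | $\mathsf{pair}$ | $B,C$ |
| $B\oplus C$, $B\&C$ | $\mathsf{inl}$; $\mathsf{inr}$ | $B$; $C$ |
| $?B$ | $\mathsf{use}$; $\mathsf{disp}$; $\mathsf{dup}$ | $B$; $\bot$; ${?B}⅋{?B}$ |
| $!B$ | $\mathsf{use}$; $\mathsf{disp}$; $\mathsf{dup}$ | $B$; $1$; ${!B}\otimes{!B}$ |

The type also determines whether an action is an input or an output, so we omit the direction. An action on a name of type $?B$ is a *client request*.

We read each prefix as an action that binds its continuation names. A subject that is used again counts as rebound.

| HCP prefix | Reading |
|---|---|
| $x[]$, $x()$ | $x\,\mathsf{end}()$ |
| $x[y]$, $x(y)$ | $x\,\mathsf{pair}(y,x)$ |
| $x\triangleleft\mathsf{inl}$, $x\triangleleft\mathsf{inr}$ | $x\,\mathsf{inl}(x)$, $x\,\mathsf{inr}(x)$ |
| $?x[y]$ | $x\,\mathsf{use}(y)$ |
| $?x[]$ | $x\,\mathsf{disp}(x).\,x\,\mathsf{end}()$ |
| $?x[x_1,x_2]$ | $x\,\mathsf{dup}(x_1).\,x_1\,\mathsf{pair}(x_2,x_1)$ |

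In the last two rows, the second action is the acknowledgement that KMP's lts inserts. We work up to $\alpha$-conversion, with binders distinct from each other and from free names. Links and restrictions are symmetric in their two names.

Choices and servers are *boxes*. A *guard* $G$ is a prefixed term or a box. It *offers* certain symbols $c$ on its subject, each with a *residual* $G_c(\vec y)$.

- The term $x\,c(\vec y).P$ offers $c$, with residual $P$.
- A choice on $x$ offers $\mathsf{inl}$ and $\mathsf{inr}$. The residual is the corresponding branch, with $x$ renamed to $y$.
- A server $G={!x(y).P}$ with $\mathrm{fn}(P)=\{y,z_1,\dots,z_n\}$ offers three symbols:

$$
\begin{aligned}
G_{\mathsf{use}}(y)&=P,\\
G_{\mathsf{disp}}(y)&={?z_1[]}.\cdots.{?z_n[]}.\,y[].\mathbf 0,\\
G_{\mathsf{dup}}(y)&={?z_1[z_1',z_1'']}.\cdots.{?z_n[z_n',z_n'']}.\,y[y''].(G'\mid G'').
\end{aligned}
$$

Here $G'$ and $G''$ are copies of $G$ with $x,\vec z$ renamed to $y,\vec z\,'$ and $y'',\vec z\,''$. The $z_i$ may come in any order.

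The *sorting* judgement $P:\Gamma$ is obtained from Section 2.2 by reading every bar in a hyperenvironment as a comma, and using one rule for all prefixes:

$$
\frac{P:\Gamma,\ \vec y:A/c}{x\,c(\vec y).P:\Gamma,\ x:A}\quad(A\text{ not of the form }B\&C\text{ or }!B).
$$

Write $\overline{\mathcal G}$ for the union of the environments of $\mathcal G$. Then $P\vdash\mathcal G$ implies $P:\overline{\mathcal G}$. From now on all processes are sorted, and processes that we compare have a common sort.

### 4.2 Transitions

The *surface* of a process is its syntax tree without the bodies of its boxes. Its *surface names* are the free names and those bound by surface prefixes and restrictions. The sorting rules are linear, so each surface name is *used* by exactly one surface node: as the subject of a prefix, an end of a link, or a free name of a box.

Transitions are given by five rules. Continuation names in labels are always fresh for everything under discussion.

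- **Act.** If a surface guard $G$ offers $c$ and its subject $x$ is free in $P$, then $P$ *enables* $x\,c(\vec y)$. The transition with this label replaces $G$ by $G_c(\vec y)$.
- **Link.** If both ends of a surface link $x\leftrightarrow y$ are free in $P$, then $P$ *enables* $x\leftrightarrow y$. The transition replaces the link by $\mathbf 0$.
- **Syn.** If $P$ enables $l$ and $l'$ at different nodes, it can perform both at once, with label $l\parallel l'$.
- **Com.** A surface subterm $(\nu xy)R$ with $R\xrightarrow{x\,c(\vec x)\,\parallel\,y\,c(\vec y)}R'$ can be replaced by $(\nu x_1y_1)\cdots(\nu x_my_m)R'$, with label $\tau$.
- **Fwd.** A surface subterm $(\nu xy)R$ with $R\xrightarrow{y\leftrightarrow z}R'$ can be replaced by $R'$ with $x$ renamed to $z$, with label $\tau$.

Up to notation, this is KMP's Figure 2 without the premises about name partitions and without the premise $\mathrm{fn}(P')\ne\emptyset$. (We take the components of a pair label to be visible.) A prefix now blocks only its own continuation names.

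We write $\Rightarrow$ or $\overset{\tau}{\Rightarrow}$ for a possibly empty sequence of $\tau$-steps. For $l\ne\tau$, we write $\overset{l}{\Rightarrow}$ for $\Rightarrow\xrightarrow{l}\Rightarrow$.

**Lemma 4.1.** *Let $P:\Gamma$.*

1. *A $\tau$-step preserves the sort. An action $x\,c(\vec y)$ replaces $x:A$ by $\vec y:A/c$. A link transition removes its two ends.*
2. *An enabled action or link remains enabled after any $\tau$-step.*

Typability in HCP is not preserved. For example, $x().y[].\mathbf 0$ can now perform $y[]$ and become $x().\mathbf 0$, which is sorted but not typed.

## 5 Behavioural Theory

**Bisimilarity.** The definition is the standard one.

**Definition 5.1.** *Bisimilarity* $\approx$ is the largest symmetric relation such that $P\approx Q$ and $P\overset{l}{\Rightarrow}P'$ imply $Q\overset{l}{\Rightarrow}Q'$ for some $Q'\approx P'$.

A *trace* of $P$ is a sequence $l_1\cdots l_n$ of actions and links such that $P\overset{l_1}{\Rightarrow}\cdots\overset{l_n}{\Rightarrow}$. We write $\mathrm{tr}(P)$ for the set of traces. Bisimilar processes have the same traces.

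**Barbed congruence.** As in KMP, the *barb* $P{\Downarrow_x}$ holds if $P\overset{l}{\Rightarrow}$ for an action on $x$ or a link with end $x$. A *$\mathcal G/\mathcal H$-context* is a context $C$ such that $C\vdash\mathcal H$ is derivable in HCP from the axiom $\Box\vdash\mathcal G$.

**Definition 5.2.** *Barbed congruence* is the largest family of symmetric relations $\approxeq_{\mathcal G}$, on processes of sort $\overline{\mathcal G}$, such that $P\approxeq_{\mathcal G}Q$ implies the following.

- **(B1)** If $P{\Downarrow_x}$, then $Q{\Downarrow_x}$.
- **(B2)** $C[P]\approxeq_{\mathcal H}C[Q]$ for every $\mathcal G/\mathcal H$-context $C$.
- **(B3)** If $x:{?A}$ occurs in $\mathcal G$ and $P\overset{x\,c(y)}{\Longrightarrow}P'$, then $Q\overset{x\,c(y)}{\Longrightarrow}Q'$ with $P'\approxeq_{\mathcal G'}Q'$. Here $\mathcal G'$ has $y:({?A})/c$ in place of $x:{?A}$.

KMP also need more than plain barbs for clients, and add predicates that record how a client name is duplicated, used, and disposed of. Clause (B3) gives the observer more power than these predicates, since contexts can be attached after a request. We adopt it because a server runs the same code in all its copies, whereas the bisimulation game can treat the copies differently.

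## 6 Denotational Semantics

**Observations.** A *tree* records what has happened on one name so far, and when:

$$
a::=\varepsilon\ \mid\ c^{\,t}(\vec a).
$$

There is one subtree for each continuation name of $c$. The *stamp* $t\in\mathbb Q$ is smaller than all stamps in $\vec a$. Put $c^t(\vec a)/c=\vec a$ and $\varepsilon/c=(\varepsilon,\dots,\varepsilon)$, and leave $a/c$ undefined otherwise.

An *observation* $g$ maps finitely many names to trees. It is *silent* if all its trees are $\varepsilon$. We write $t<g$ if $t$ is smaller than every stamp in $g$.

**Interpretation of processes.**

**Definition 6.1.** The sets $[\![P]\!]$ of observations on $\mathrm{fn}(P)$ are the least ones satisfying

$$
\begin{aligned}
[\![\mathbf 0]\!]&=\{\emptyset\},\qquad [\![P\mid Q]\!]=[\![P]\!]\times[\![Q]\!],\\
[\![x\leftrightarrow y]\!]&=\{(x\mapsto a,\ y\mapsto a)\ :\ a\text{ a tree}\},\\
[\![(\nu xy)P]\!]&=\{g\ :\ (g,\ x\mapsto a,\ y\mapsto a)\in[\![P]\!]\text{ for some }a\},\\
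[\![x\,c(\vec y).P]\!]&=\{(g,\ x\mapsto a)\ :\ (g,\ \vec y\mapsto a/c)\in[\![P]\!]\},
\end{aligned}
$$

and the following two clauses for each box $G$ with subject $x$.

- The silent observation belongs to $[\![G]\!]$.
- (*Opening.*) If $G$ offers $c$, $(g,\vec y\mapsto\vec a)\in[\![G_c(\vec y)]\!]$, and $t<g$, then $(g,x\mapsto c^t(\vec a))\in[\![G]\!]$.

*Denotational equivalence* $P\bumpeq Q$ means $[\![P]\!]=[\![Q]\!]$.

Unfolding the definition along the surface shows that $g\in[\![P]\!]$ iff $g$ extends to a *solution*. This is an assignment $v$ of trees to the surface names such that:

- **(S1)** $v(x)=v(y)$ for each surface link $x\leftrightarrow y$ and each surface restriction $(\nu xy)$;
- **(S2)** $v(\vec y)=v(x)/c$ for each surface prefix $x\,c(\vec y)$;
- **(S3)** $v$ restricted to $\mathrm{fn}(G)$ belongs to $[\![G]\!]$, for each surface box $G$.

The constraints do not depend on how the surface nodes are nested. For instance, $x(x').y(y').P\bumpeq y(y').x(x').P$, which is the equation that motivates delayed actions in KMP. For the same reason, the order of the $z_i$ in a server's residuals is irrelevant.

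Every denotation contains the silent observation. Every denotation is also invariant under order automorphisms of $\mathbb Q$, since stamps are only ever compared.

**Lemma 6.2 (Compositionality).** *If $P\bumpeq Q$, then $C[P]\bumpeq C[Q]$ for every context $C$ that yields sorted processes.*

**Derivatives.** A *step* $L$ is a nonempty set of actions with distinct subjects. If $P$ enables them all, we write $P\xrightarrow{L}P'$ for the result of performing them all. Two operations on observations correspond to a step. For each $x\,c(\vec y)\in L$:

- $g/L$ replaces $x\mapsto a$ by $\vec y\mapsto a/c$, when this is defined;
- $L^t\cdot h$, for $t<h$, replaces $\vec y\mapsto\vec a$ by $x\mapsto c^t(\vec a)$.

Thus $(L^t\cdot h)/L=h$. We identify an action $l$ with the step $\{l\}$.

**Lemma 6.3 (Soundness).**

1. *If $P\xrightarrow{x\leftrightarrow y}P'$, then $[\![P]\!]=[\![x\leftrightarrow y]\!]\times[\![P']\!]$.*
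2. *Let $P\xrightarrow{L}P'$.*
   - *(a) If $g\in[\![P]\!]$ and $g/L$ is defined, then $g/L\in[\![P']\!]$.*
   - *(b) If $h\in[\![P']\!]$ and $t<h$, then $L^t\cdot h\in[\![P]\!]$.*
3. *If $P\xrightarrow{\tau}P'$, then $[\![P]\!]=[\![P']\!]$.*

For an action $l$, define the derivative $\mathrm d_lD=\{h: l^t\cdot h\in D\text{ for some }t<h\}$. Let $\mathrm d_{x\leftrightarrow y}$ forget $x$ and $y$, let $\mathrm d_\tau D=D$, and let $\mathrm d_{l\parallel l'}=\mathrm d_{l'}\mathrm d_l$. Lemma 6.3 then gives

$$
P\overset{l}{\Rightarrow}P'\quad\text{implies}\quad[\![P']\!]=\mathrm d_l[\![P]\!].\tag{D}
$$

The next lemma is the key to the converse. Nothing can block the earliest events of a solution, so we perform them until the earliest remaining ones are visible.

**Lemma 6.4 (Adequacy).** *Let $g\in[\![P]\!]$ have least stamp $t$. Then $P\Rightarrow P_0$ for some $P_0$ such that either*

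- *(a) $P_0$ enables a link $x\leftrightarrow y$ with $g(x)\neq\varepsilon$, or*
- *(b) $P_0$ enables a step $L$, and $g=L^t\cdot h$ with $t<h$.*

**Corollary 6.5.**

1. *For an action $l$, $P\overset{l}{\Rightarrow}$ iff $l^0\cdot h\in[\![P]\!]$, where $h$ is silent.*
2. *$P\overset{x\leftrightarrow y}{\Longrightarrow}$ iff $[\![P]\!]=[\![x\leftrightarrow y]\!]\times D$ for some $D$.*
3. *If $P\overset{l_i}{\Rightarrow}$ for each of the actions or links $l_1,\dots,l_n$, then $P\Rightarrow P_0$ for some $P_0$ that enables them all.*

By (1) and (2), a process cannot weakly perform both an action on $x$ and a link with end $x$.

## 7 Full Abstraction

Denotations determine which labels are available and, by (D), the denotations that follow them.

**Theorem 7.1.** *If $P\bumpeq Q$ at sort $\overline{\mathcal G}$, then $P\approx Q$ and $P\approxeq_{\mathcal G}Q$.*

Conversely, every observation can be read off from traces, starting with its earliest events.

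**Theorem 7.2.** *If $\mathrm{tr}(P)\subseteq\mathrm{tr}(Q)$, then $[\![P]\!]\subseteq[\![Q]\!]$.*

Finally, typed contexts can follow a trace one label at a time.

**Theorem 7.3.** *If $P\approxeq_{\mathcal G}Q$, then $\mathrm{tr}(P)=\mathrm{tr}(Q)$. Clause (B3) is needed only for traces that contain a client request.*

**Theorem 7.4 (Full abstraction).** *Let $P\vdash\mathcal G$ and $Q\vdash\mathcal G$, or more generally let both have sort $\overline{\mathcal G}$. Then*

$$
P\approx Q\iff P\approxeq_{\mathcal G}Q\iff P\bumpeq Q\iff\mathrm{tr}(P)=\mathrm{tr}(Q).
$$

*If no type in $\mathcal G$ contains $?$, this remains true when (B3) is omitted from Definition 5.2.*

## 8 Related Work

The closest work is KMP. The calculus, the treatment of servers, the use of derivatives in the sense of Brzozowski [1964], and the idea of attaching numbers to observations are all theirs. Their numbers are identifiers, which restriction ignores. Ours are times, which restriction equates, so causality passes through hidden channels without further bookkeeping. We know of no earlier report that their theorem fails.

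Montesi and Peressotti [2021] criticise the side conditions of HCP for not being structural, and develop an lts without delayed actions. Kokke, Montesi, and Peressotti [2019b] also drop delayed actions, in favour of a reduction semantics. We keep delayed actions and drop the side conditions, which brings prefixes closer to those of Merro and Sangiorgi [2004].

Atkey [2017] interprets Classical Processes by sets of complete observations, with links as equality and cut as relational composition. Our observations are partial and timed. Describing a process by the time-tagged behaviours it allows, and composing by intersection and projection, is the idea of the tagged signal model of Lee and Sangiovanni-Vincentelli [1998]. Castellan and Yoshida [2019] obtain full abstraction for a session calculus using the richer setting of game semantics.

Three of our proof methods are standard. Induction on the size of a semantic derivation comes from quantitative relational semantics [de Carvalho 2018]. That bisimilarity and trace equivalence agree on determinate systems is due to Engelfriet [1985]. Simulating labels by contexts is the usual route to completeness for barbed congruence [Sangiorgi and Walker 2001].

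## 9 Conclusions and Future Work

The published full abstraction theorem for HCP is false. A corrected theorem holds for the entire calculus, and its proof rests on the fact that the earliest event of a solution is never blocked.

Two questions remain. We do not know whether a similar theorem holds for an lts with delayed actions that preserves hyperenvironments. Nor have we determined how far (B3) can be weakened at types containing $?$.

## A Omitted Proofs

**Proof of Theorem 3.3.** Example 3.1 gives a pair in both $\approx_0$ and $\bumpeq_0$ but not in $\approxeq_0$. Example 3.2 gives a pair in $\bumpeq_0$ but not in $\approx_0$. ∎

**Proof of Lemma 4.1.** (1) By inspection of the residuals, a guard of sort $\Delta,x:A$ has residuals of sort $\Delta,\vec y:A/c$. When $x$ is free, the sorting rules above the guard carry $x:A$ along untouched, so they can carry $\vec y:A/c$ instead. The same argument lets us delete the ends of a link.

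For Com, the list $A^\perp/c$ is dual to $A/c$. For Fwd, $z$ and $x$ both have the type dual to that of $y$. If $z=x$, the link and the restriction simply disappear together.

(2) A $\tau$-step consumes only guards with a restricted subject or a link with a restricted end. It renames only restricted names. ∎

**Proof of Lemma 6.2.** Let $\mathcal R$ be the least relation on sorted processes that contains $\bumpeq$ and is closed under all term constructors. It is symmetric, is closed under injective renaming, and relates processes with the same free names.

Two boxes with the same head and related bodies have related residuals. Indeed, the $\mathsf{disp}$ residuals can be taken equal, and the others are built in the same way from renamed copies of the bodies.

We show that $P\mathrel{\mathcal R}Q$ and $g\in[\![P]\!]$ imply $g\in[\![Q]\!]$, by induction on the derivation of $g\in[\![P]\!]$. If $P\bumpeq Q$, there is nothing to prove. Otherwise $P$ and $Q$ have the same head constructor and related subterms. The premises of the last clause concern these subterms or related residuals, so by induction the same clause applies to $Q$. ∎

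**Proof of Lemma 6.3.** A free name occurs in exactly one of the constraints (S1)–(S3), that of the node which uses it.

(1) The constraints of $P$ are those of $P'$ together with $v(x)=v(y)$, and $x,y$ occur in no other.

(2a) Take a solution $v$ for $g$, and consider each guard $G$ that performs an action $x\,c(\vec y)\in L$.

- If $G$ is a prefix, then $v(\vec y)=v(x)/c$ already. Drop $x$ and its constraint.
- If $G$ is a box and $v(x)\neq\varepsilon$, then (S3) was derived by opening $G$. The symbol is $c$, because $g/L$ is defined. Extend $v$ by a solution for the premise of that clause, and drop $x$.
- If $G$ is a box and $v(x)=\varepsilon$, then $v$ is silent on $\mathrm{fn}(G)$. Extend it by the silent solution for $G_c(\vec y)$, and drop $x$.

The result is a solution for $g/L$ in $P'$.

(2b) Take a solution $v'$ for $h$, and a stamp $s$ smaller than all stamps in $v'$. For each $x\,c(\vec y)\in L$, put $v(x)=c^s(v'(\vec y))$. Keep $v'$ on the other surface names of $P$.

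This satisfies (S2) for each prefix performed. It satisfies (S3) for each box performed, by the opening clause. The remaining constraints are unchanged. Hence $L^s\cdot h\in[\![P]\!]$. Since $s,t<h$, some order automorphism of $\mathbb Q$ fixes the stamps of $h$ and sends $s$ to $t$.

(3) By Lemma 6.2, we may assume that $P$ is the rewritten subterm $(\nu xy)R$.

For Fwd, part (1) gives $[\![R]\!]=[\![y\leftrightarrow z]\!]\times[\![R']\!]$. Imposing $v(x)=v(y)$ and hiding $x,y$ amounts to renaming $x$ to $z$ in $[\![R']\!]$. If $z=x$, it leaves $[\![R']\!]$ as it is.

For Com, let $L=\{x\,c(\vec x),\ y\,c(\vec y)\}$ and $R\xrightarrow{L}R'$. Suppose $(g,x\mapsto a,y\mapsto a)\in[\![R]\!]$. The subjects have dual types, so the two guards are not both boxes. By (S2), $a/c$ is therefore defined. By (2a), $(g,\vec x\mapsto a/c,\vec y\mapsto a/c)\in[\![R']\!]$, so $g\in[\![P']\!]$.

Conversely, suppose $(g,\vec x\mapsto\vec a,\vec y\mapsto\vec a)\in[\![R']\!]$. For small enough $t$, (2b) gives $(g,x\mapsto c^t(\vec a),y\mapsto c^t(\vec a))\in[\![R]\!]$, so $g\in[\![P]\!]$. ∎

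**Proof of Lemma 6.4.** The *weight* of a derivation of $g\in[\![P]\!]$ is the number of times it uses the link, prefix, and opening clauses. We argue by induction on the weight.

Let $v$ be the solution given by the derivation, and $s$ the least stamp in $v$. Call a surface name *early* if its tree has root stamp $s$. Early names have two properties.

- An early name is not bound by a prefix. By (S2), a name so bound carries $\varepsilon$ or a proper subtree of another tree in $v$.
- If a guard uses an early name $x$, then $x$ is its subject and it offers the root symbol of $v(x)$. For a prefix, this is (S2). A box must have been opened, and opening puts a strictly least stamp at the root of its subject.

There are three cases.

*Case 1: some link has an early, restricted end.* Both ends are early, so neither is bound by a prefix. Take the innermost restriction that binds one of them. Both ends are free in its body, so Fwd applies.

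*Case 2: Case 1 fails, but some early name $x$ is restricted*, say by $(\nu xy)$. Then $v(y)=v(x)$, and neither name is used by a link. Hence both are subjects of guards that offer the same symbol, and Com applies.

In these two cases $P\xrightarrow{\tau}P_1$, and the proof of Lemma 6.3 turns our derivation into one of $g\in[\![P_1]\!]$. In Case 1 it deletes a link clause. In Case 2 it deletes two prefix or opening clauses, because $v(x)\neq\varepsilon$. It adds no clause that counts towards the weight, so the induction hypothesis applies.

*Case 3: all early names are free.* Then $s=t$, and we take $P_0=P$. If an early name is an end of a link, both ends are early and hence free, which gives (a). Otherwise, the root events of the early names form an enabled step $L$. Then (b) holds with $h=g/L$. ∎

**Proof of Corollary 6.5.** The forward implications of (1) and (2) follow from Lemma 6.3.

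For the converse of (1), apply Lemma 6.4 to $l^0\cdot h$. Alternative (a) would need two non-silent names, by Lemma 6.3(1,3). So (b) holds, with $L=\{l\}$.

For the converse of (2), note that $D$ contains the silent observation. So $[\![P]\!]$ contains the observation with $\mathsf{end}^0()$ at $x$ and $y$, and $\varepsilon$ elsewhere. Apply Lemma 6.4. Under (b), part (1) would give an observation of $P$ that is silent at $y$ but not at $x$, which is impossible. So (a) holds. Both ends of the link are non-silent, so it is $x\leftrightarrow y$.

For (3), use induction on $n$. Suppose $P\Rightarrow P_1$ and $P_1$ enables $l_1,\dots,l_{n-1}$. Since $P_1\bumpeq P$, parts (1) and (2) give $P_1\Rightarrow P_0$ with $P_0$ enabling $l_n$. By Lemma 4.1(2), $P_0$ still enables the others. ∎

**Proof of Theorem 7.1.** Let $P\bumpeq Q$ and $P\overset{l}{\Rightarrow}P'$. Then $Q\overset{l}{\Rightarrow}Q'$ for some $Q'$. This is trivial for $\tau$, follows from Corollary 6.5(1,2) for actions and links, and then from Corollary 6.5(3) for pairs. By (D), $P'\bumpeq Q'$. Hence $\bumpeq$ is a bisimulation.

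In particular it satisfies (B1) and (B3), with sorts given by Lemma 4.1. It satisfies (B2) by Lemma 6.2. ∎

From here on, we use freely that equal denotations give equal traces and barbs.

**Proof of Theorem 7.2.** First observe that the hypothesis is inherited along traces. Suppose $P$ and $Q$ reach $P'$ and $Q'$ by the same trace $\sigma$. If $\sigma'\in\mathrm{tr}(P')$, then $\sigma\sigma'\in\mathrm{tr}(Q)$. So $Q$ reaches by $\sigma$ some $Q''$ with trace $\sigma'$. By (D), $Q''\bumpeq Q'$. Hence $\mathrm{tr}(P')\subseteq\mathrm{tr}(Q')$.

We now show that $g\in[\![P]\!]$ implies $g\in[\![Q]\!]$, for all such $P,Q$, by induction on the number of stamped nodes in $g$. The silent case is immediate. Otherwise apply Lemma 6.4.

In alternative (a), $P\overset{x\leftrightarrow y}{\Longrightarrow}P'$, and therefore $Q\overset{x\leftrightarrow y}{\Longrightarrow}Q'$. By Lemma 6.3, $g(x)=g(y)$, and the rest of $g$ belongs to $[\![P']\!]$. The rest is smaller than $g$, so it belongs to $[\![Q']\!]$. By Lemma 6.3 again, $g\in[\![Q]\!]$.

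In alternative (b), $P\Rightarrow\xrightarrow{L}P'$ and $g=L^t\cdot h$. By Lemma 6.3, $h\in[\![P']\!]$. Each action in $L$ is a trace of $P$, hence of $Q$. So $Q\Rightarrow\xrightarrow{L}Q'$, by Corollary 6.5(3). Both $P'$ and $Q'$ are reached by performing $L$ in some fixed order, so $h\in[\![Q']\!]$ by induction. Lemma 6.3(2b,3) gives $g\in[\![Q]\!]$. ∎

**Proof of Theorem 7.3.** We use two kinds of HCP-typed gadget. All auxiliary names are fresh.

*Sinks.* For $\Delta=z_1:A_1,\dots,z_n:A_n$, let

$$
K(\Delta)=k[k_1].\big(k_1\leftrightarrow z_1\mid\cdots\,k[k_n].(k_n\leftrightarrow z_n\mid k[].\mathbf 0)\cdots\big).
$$

Then $K(\Delta)\vdash\Delta,\ k:A_1^\perp\otimes\dots\otimes A_n^\perp\otimes1$. Sinks suppress barbs:

> **(K)** Suppose $R\Rightarrow R_1$, where $R_1$ has $K(\Delta)$ on its surface, possibly under a selection on $k$. If $k$ and $z_i$ are free in $R_1$, then $R{\Downarrow_{z_i}}$ fails.

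Indeed, no $\tau$-step consumes the prefixes on $k$ or the link at $z_i$. The other end of that link stays bound, so $R_1$ has no barb at $z_i$. Moreover, $R\bumpeq R_1$.

*Testers.* Let $l=x\,c(\vec y)$, where $x:A$ occurs in $\mathcal G$ and $A$ is not of the form $?B$. Put $C_l=(\nu xu)(\Box\mid T_l)$, with $T_l$ given below. The rows for $\mathsf{inr}$ are symmetric.

| $A$ | $c$ | $T_l$ | $J_l$ |
|---|---|---|---|
| $1$ | $\mathsf{end}$ | $u().k[].\mathbf 0$ | $k[].\mathbf 0$ |
| $\bot$ | $\mathsf{end}$ | $u[].\mathbf 0$ | $\mathbf 0$ |
| $B\otimes C$ | $\mathsf{pair}$ | $u(u').k[k'].(k'().u'\leftrightarrow y_1\mid k().u\leftrightarrow y_2)$ | $k[k'].(k'().\mathbf 0\mid k().\mathbf 0)$ |
| $B⅋C$ | $\mathsf{pair}$ | $u[u'].(u'\leftrightarrow y_1\mid u\leftrightarrow y_2)$ | $\mathbf 0$ |
| $B\oplus C$ | $\mathsf{inl}$ | $u\triangleright\{\mathsf{inl}:k\triangleleft\mathsf{inl}.k().w().u\leftrightarrow y;\ \mathsf{inr}:k\triangleleft\mathsf{inr}.K(u{:}C^\perp,y{:}B,w{:}\bot)\}$ | $k\triangleleft\mathsf{inl}.k().w().\mathbf 0$ |
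| $B\&C$ | $\mathsf{inl}$ | $u\triangleleft\mathsf{inl}.u\leftrightarrow y$ | $\mathbf 0$ |
| $!B$ | $\mathsf{use}$ | $?u[u'].u'\leftrightarrow y$ | $\mathbf 0$ |
| $!B$ | $\mathsf{disp}$ | $?u[].y[].\mathbf 0$ | $\mathbf 0$ |
| $!B$ | $\mathsf{dup}$ | $?u[u_1,u_2].y[y'].(u_2\leftrightarrow y'\mid u_1\leftrightarrow y)$ | $\mathbf 0$ |

Each $T_l$ is typed in HCP by one environment, consisting of $u:A^\perp$, $\vec y:A/c$, and the free names of $J_l$. Hence $C_l$ is a $\mathcal G/\mathcal H$-context for some $\mathcal H$. It exposes the result of $l$:

> **(T)** If $R:\overline{\mathcal G}$ and $R\overset{l}{\Rightarrow}R'$, then $C_l[R]\bumpeq R'\mid J_l$.

To see this, we may assume $R\xrightarrow{l}R'$, by Lemmas 6.2 and 6.3(3). One use of Com takes $C_l[R]$ to $(\nu\vec x\vec u)(R''\mid T')$. Here $R''$ is $R'$ with $\vec y$ renamed to $\vec x$, and $T'$ is the residual of $T_l$.

In the first seven rows, the surface of $T'$ consists of the prefixes of $J_l$ and the links $u_i\leftrightarrow y_i$. So (S1) forces $v(x_i)=v(u_i)=v(y_i)$, and what remains are the constraints of $R'\mid J_l$.

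In the last two rows, the guard was a server. So $R''$ uses $x_1$ in a surface prefix $x_1\,c'(\vec p)$, the acknowledgement, with $c'=\mathsf{end}$ or $\mathsf{pair}$. The process $T'$ has one $c'$-prefix on $u_1$ and one on $y$, with corresponding continuation names linked. Together these constraints say $v(\vec p)=v(x_1)/c'=v(y)/c'$, and $x_1$ occurs in no other constraint. Eliminating $x_1$ and the bound names of the tester leaves $v(\vec p)=v(y)/c'$; conversely, we can take $v(x_1)=v(y)$. This is the constraint of the acknowledgement in $R'$, which proves (T).

*First labels.* Let $P\approxeq_{\mathcal G}Q$ and $P\overset{l}{\Rightarrow}$, where $l$ is a link or an action other than a client request. We show that $Q\overset{l}{\Rightarrow}$.

Suppose $l$ is $x\leftrightarrow y$, with $y:B$ in $\mathcal G$. Take $C=(\nu yu)(\Box\mid K(u:B^\perp))$. By Fwd, $C[P]$ reduces to a process in which the sink holds $x$. By (K), $C[P]$ has no barb at $x$, and by (B1) and (B2), neither has $C[Q]$. Yet $Q{\Downarrow_x}$, and any weak transition of $Q$ whose label does not mention $y$ lifts to $C[Q]$. Hence $Q\overset{x\leftrightarrow y}{\Longrightarrow}$.

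Suppose $l$ is an action on $x:A$. Again $Q{\Downarrow_x}$. This barb cannot come from a link: by the previous paragraph and symmetry, $P$ would have that link too, contrary to Corollary 6.5. So $Q$ weakly performs an action on $x$.

Unless $A$ has the form $B\oplus C$, a guard on $x$ offers every symbol of $A$, and we are done. If $A=B\oplus C$, then $C_l[P]{\Downarrow_w}$ by (T). If $Q$ made the opposite selection, $C_l[Q]$ would have no barb at $w$, by (K). So $Q\overset{l}{\Rightarrow}$.

*Traces.* We show that $P\approxeq_{\mathcal G}Q$ and $\sigma\in\mathrm{tr}(P)$ imply $\sigma\in\mathrm{tr}(Q)$. The induction is on the length of $\sigma$, for all $\mathcal G,P,Q$. The empty trace is trivial. Let $\sigma=l\sigma'$, with $P\overset{l}{\Rightarrow}P'$ and $\sigma'\in\mathrm{tr}(P')$.

If $l$ is a client request, use (B3) and the induction hypothesis. This is the only use of (B3).

Otherwise $Q\overset{l}{\Rightarrow}Q'$, as just shown. If $l$ is an action, take $C=C_l$ and $J=J_l$. If $l$ is a link, take $C=\Box$ and let $J$ be that link. By (T) or Lemma 6.3,

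$$
C[P]\bumpeq P'\mid J\qquad\text{and}\qquad C[Q]\bumpeq Q'\mid J .
$$

So $\sigma'$ is a trace of $C[P]$. By (B2) and the induction hypothesis, it is a trace of $C[Q]$, and hence of $Q'\mid J$. It mentions no name of $J$, and no restriction connects $J$ to $Q'$. It is therefore a trace of $Q'$, and $\sigma\in\mathrm{tr}(Q)$. ∎

**Proof of Theorem 7.4.** By Theorem 7.1, $\bumpeq$ implies both $\approx$ and $\approxeq_{\mathcal G}$. Each of these implies equality of traces, by definition and by Theorem 7.3 respectively. Equality of traces implies $\bumpeq$, by Theorem 7.2.

Finally, $A/c$ contains $?$ only if $A$ does. So if $\mathcal G$ contains no $?$, no trace of $P$ or $Q$ contains a client request, and the argument does not need (B3). ∎

## References

- R. Atkey. 2017. Observed communication semantics for classical processes. *ESOP*.
- J. A. Brzozowski. 1964. Derivatives of regular expressions. *J. ACM* 11(4).
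- L. Caires and F. Pfenning. 2010. Session types as intuitionistic linear propositions. *CONCUR*.
- S. Castellan and N. Yoshida. 2019. Two sides of the same coin: session types and game semantics. *Proc. ACM Program. Lang.* 3 (POPL).
- D. de Carvalho. 2018. Execution time of λ-terms via denotational semantics and intersection types. *Math. Struct. Comput. Sci.* 28(7).
- J. Engelfriet. 1985. Determinacy → (observation equivalence = trace equivalence). *Theor. Comput. Sci.* 36.
- W. Kokke, F. Montesi, and M. Peressotti. 2019a. Better late than never: a fully-abstract semantics for classical processes. *Proc. ACM Program. Lang.* 3 (POPL). arXiv:1811.02209.
- W. Kokke, F. Montesi, and M. Peressotti. 2019b. Taking linear logic apart. arXiv:1904.06848.
- E. A. Lee and A. Sangiovanni-Vincentelli. 1998. A framework for comparing models of computation. *IEEE Trans. Comput.-Aided Des.* 17(12).
- M. Merro and D. Sangiorgi. 2004. On asynchrony in name-passing calculi. *Math. Struct. Comput. Sci.* 14(5).
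- F. Montesi and M. Peressotti. 2021. Linear logic, the π-calculus, and their metatheory: a recipe for proofs as processes. arXiv:2106.11818.
- D. Sangiorgi and D. Walker. 2001. *The π-Calculus: A Theory of Mobile Processes*. Cambridge University Press.
- P. Wadler. 2014. Propositions as sessions. *J. Funct. Program.* 24(2–3).
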